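\documentclass[letterpaper]{amsart}

\usepackage{amssymb,bm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Imprimitive $Q$-polynomial schemes]{Sharp bounds for imprimitive $Q$-polynomial association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Suzuki (1998), Cerzo and Suzuki (2009), and Tanaka and Tanaka (2011), an imprimitive $Q$-polynomial association scheme with $d$ classes and first multiplicity $m>2$ is $Q$-bipartite or $Q$-antipodal.
We strengthen both alternatives.
In the first, $c_i^*\geqslant mi/(m+2i-2)$ for all $i$.
In the second, there are at most $2+2(m-2)/d$ fibres, with equality only for cross-polytopes and complete sets of real mutually unbiased bases.
These results, and the dichotomy itself, follow from three inequalities that hold for the Krein array of every $Q$-polynomial scheme with $m>2$.
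\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\emph{Cometric} (or $Q$-\emph{polynomial}) association schemes are defined by dualizing the algebraic description of distance-regular graphs.
Each of them has a natural embedding in a sphere, and many extremal spherical designs and systems of lines arise in this way; see \cite{BB2009,MT2009} for surveys.

The intersection array of a distance-regular graph obeys simple inequalities, obtained by counting, which control its imprimitivity.
The entries of a Krein array do not count anything, and the dual theory has been much slower to develop.
Suzuki \cite{Suzuki1998} proved that an imprimitive cometric scheme with first multiplicity $m>2$ is $Q$-bipartite or $Q$-antipodal, apart from two families of parameters with four and six classes.
These were eliminated by Cerzo and Suzuki \cite{CS2009} and by Tanaka and Tanaka \cite{TT2011}, respectively, through separate integrality arguments.
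The number $w$ of fibres of a $Q$-antipodal scheme with $d$ classes was studied by Martin, Muzychuk and Williford \cite{MMW2007} and by van Dam, Martin and Muzychuk \cite{DMM2013}.
Their bounds give $w\leqslant m$ for odd $d$, but involve further multiplicities for even $d$; as far as we know, even $w\leqslant m$ has not been proved in general.
Recently, Greaves and Zhu \cite{GZ2026} showed that the multiplicities of a cometric scheme are log-concave, which settled a conjecture of Bannai and Ito.

In this paper we prove a quantitative form of the imprimitivity theorem (Theorem \ref{main}).
It gives $w\leqslant 2+2(m-2)/d$, with all cases of equality, together with a sharp bound on the Krein array in the $Q$-bipartite case.
We deduce it from three inequalities that do not assume imprimitivity (Theorem \ref{inequalities}).
The first of them refines log-concavity and excludes both exceptional families at once, with no use of integrality.
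The other two say that certain ratios of Krein parameters are at most their values for the sphere.

The paper is organized as follows.
\S\S\ref{sec: schemes}, \ref{sec: imprimitive} fix notation and state the results.
\S\S\ref{sec: traces}, \ref{sec: harmonic} bound a certain trace from above and from below.
Theorem \ref{inequalities} is proved in \S\ref{sec: proof inequalities}, and Theorem \ref{main} in \S\ref{sec: proof main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Association schemes}\label{sec: schemes}

The facts recalled without proof in this section and the next can be found in \cite{BI1984,BCN1989,MT2009}.

Let $(X,\mathcal{R})$ be a symmetric association scheme with $d$ classes on $n=|X|$ points.
Let $\bm{A}$ be its Bose--Mesner algebra, $E_0=\frac1nJ,E_1,\dots,E_d$ the primitive idempotents, and $m_i=\operatorname{rank}E_i$ the \emph{multiplicities}.
With $\circ$ denoting the entrywise product, the \emph{Krein parameters} $q_{ij}^h\geqslant0$ are given by
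\begin{equation*}
	nE_i\circ E_j=\sum_{h=0}^dq_{ij}^hE_h.
\end{equation*}
We view $V=\mathbb{R}^X$ as the algebra of functions on $X$, with inner product $\langle f,g\rangle=\frac1n\sum_xf(x)g(x)$, and put $V_i=E_iV$.
The products $fg$ $(f\in V_i,\ g\in V_j)$ span the sum of those $V_h$ for which $q_{ij}^h\ne0$.
We set $E_i=0$ for $i<0$ and for $i>d$.

The scheme is \emph{imprimitive} if some union of its relations is an equivalence relation with $w\geqslant2$ classes of size $r\geqslant2$.
These classes are called the \emph{fibres} of an \emph{imprimitivity system}.
The functions that are constant on every fibre form a subalgebra $\sum_{j\in\mathcal{J}}V_j$ of $V$, where $\{0\}\subsetneq\mathcal{J}\subseteq\{0,1,\dots,d\}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Imprimitive cometric schemes}\label{sec: imprimitive}

From now on $(X,\mathcal{R})$ is \emph{cometric} with respect to $E_0,E_1,\dots,E_d$.
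This means that $q_{ij}^h$ is zero when one of $i,j,h$ exceeds the sum of the other two, and is positive when one of them equals that sum.
Write $m=m_1$, $a_i^*=q_{1i}^i$, $b_i^*=q_{1,i+1}^i$ and $c_i^*=q_{1,i-1}^i$.
Then
\begin{equation*}
	a_i^*+b_i^*+c_i^*=m,\quad m_ib_i^*=m_{i+1}c_{i+1}^*,\quad a_0^*=c_0^*=b_d^*=0,\quad c_1^*=1.
\end{equation*}
The scheme is $Q$-\emph{bipartite} if all $a_i^*$ vanish, and $Q$-\emph{antipodal} if $b_i^*=c_{d-i}^*$ for all $i\ne\lfloor d/2\rfloor$.

Fix an orthonormal basis $\xi_1,\dots,\xi_m$ of $V_1$ and let $\xi=(\xi_1,\dots,\xi_m):X\to\mathbb{R}^m$.
Then $\xi(x)\cdot\xi(y)=n(E_1)_{xy}$, and more generally $n(E_i)_{xy}=v_i^*(\xi(x)\cdot\xi(y))$, where
\begin{equation*}
	v_0^*=1,\quad v_1^*(\theta)=\theta,\quad \theta v_i^*=c_{i+1}^*v_{i+1}^*+a_i^*v_i^*+b_{i-1}^*v_{i-1}^*.
\end{equation*}
The map $\xi$ is injective, and $V_0+\dots+V_i$ consists of the polynomials of degree at most $i$ in $\xi_1,\dots,\xi_m$.
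The \emph{spherical embedding} is $\tilde X=\xi(X)/\sqrt m\subset S^{m-1}$.
Suda \cite[Theorem 3.1]{Suda2011} showed that, for $1\leqslant i<d$, the set $\tilde X$ is a spherical $(2i+1)$-design if and only if
\begin{equation}\label{design}
	a_h^*=0,\quad c_h^*=\frac{mh}{m+2h-2}\qquad(1\leqslant h\leqslant i).
\end{equation}

The result that we improve is the following.

\begin{thm}[\cite{Suzuki1998,CS2009,TT2011}]\label{known}
Every imprimitive cometric scheme with $m>2$ is $Q$-bipartite or $Q$-antipodal.
\end{thm}

Our main theorem contains Theorem \ref{known}, and its proof does not rely on it.

\begin{thm}\label{main}
Let $(X,\mathcal{R})$ be a cometric scheme with $d$ classes and $m>2$.
For every imprimitivity system, with $w$ fibres of size $r$, one of the following holds:
\begin{enumerate}
\item $\mathcal{J}=\{0,2,4,\dots\}$, $r=2$, the scheme is $Q$-bipartite, and
\begin{equation*}
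	c_i^*\geqslant\frac{mi}{m+2i-2}\qquad(1\leqslant i\leqslant d).
\end{equation*}
\item $\mathcal{J}=\{0,d\}$, the scheme is $Q$-antipodal, and
\begin{equation}\label{bound}
	w\leqslant2+\frac{2(m-2)}{d}.
\end{equation}
\end{enumerate}
In case \textup{(ii)}, equality holds in \eqref{bound} if and only if either $d=2$ and $\tilde X$ is a regular cross-polytope, or $d=4$ and the fibres in $\tilde X$ are the sets $\pm B$, where $B$ runs over $\frac m2+1$ mutually unbiased bases of $\mathbb{R}^m$.
\end{thm}

Here orthonormal bases are \emph{mutually unbiased} if vectors from different bases have inner product $\pm1/\sqrt m$.
Systems of $\frac m2+1$ such bases exist whenever $m$ is a power of $4$ \cite{CCKS1997}, and they do carry four-class cometric schemes \cite{LMO2010}.
The shortest vectors of the Leech lattice attain the bound in (i) for $1\leqslant i\leqslant5$.

\begin{cor}\label{cor}
In case \textup{(ii)} we always have $w\leqslant m$.
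If $d\geqslant3$ then $w\leqslant\frac m2+1$, and if $w\geqslant3$ then $d\leqslant2m-4$.
\end{cor}

We do not claim that \eqref{bound} is close to optimal for a fixed $d\geqslant5$.
In particular, we do not know whether $w\geqslant3$ forces $d$ to be bounded by an absolute constant.

Theorem \ref{main} will be derived from the next result, in which the scheme may well be primitive.

\begin{thm}\label{inequalities}
Let $(X,\mathcal{R})$ be a cometric scheme with $d$ classes and $m>2$.
The following hold for $1\leqslant i\leqslant d-1$:
\begin{enumerate}
\item $(mb_{i-1}^*-c_i^*)(mc_{i+1}^*-b_i^*)\geqslant(m-1)^2b_i^*c_i^*$.
\item $\dfrac{b_i^*}{c_{i+1}^*}\leqslant\dfrac{(m+2i)(m+i-2)}{(i+1)(m+2i-2)}$.
\item $\dfrac{b_i^*}{c_i^*}\leqslant\dfrac{m+i-2}{i}$, with equality if and only if $\tilde X$ is a spherical $(2i+1)$-design.
\end{enumerate}
\end{thm}

The two families treated in \cite{CS2009,TT2011} have $b_2^*=c_4^*=1$ and $a_3^*=0$.
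For them, (i) with $i=3$ reads $b_3^*c_3^*\geqslant(m-1)^2b_3^*c_3^*$, which is false.
In terms of the multiplicities, (i) is equivalent to
\begin{equation*}
	(m-2)(m_i^2-m_{i-1}m_{i+1})\geqslant m_i(m_{i-1}-2m_i+m_{i+1}).
\end{equation*}
Thus it implies the inequality $m_i^2\geqslant m_{i-1}m_{i+1}$ of \cite{GZ2026}: it is stronger when the right-hand side is positive, and otherwise the inequality of arithmetic and geometric means applies.
For $i=1$, (ii) follows from the absolute bound.
For $Q$-bipartite schemes and $i=2$, (iii) is the classical fourth moment inequality for points on a sphere; see \cite{Kodalen2019} for related constraints of small degree.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussions: traces}\label{sec: traces}

We assume $m>2$ for the remainder of the paper.
Since no intersection numbers will occur, we write $a_i,b_i,c_i$ for $a_i^*,b_i^*,c_i^*$.
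The indices $\alpha,\beta$ run over $1,\dots,m$.

Let $M_\alpha$ be the operator of multiplication by $\xi_\alpha$.
The $M_\alpha$ are symmetric and commute with each other, and
\begin{equation}\label{Phi}
	\sum_\alpha M_\alpha E_iM_\alpha=nE_1\circ E_i=b_{i-1}E_{i-1}+a_iE_i+c_{i+1}E_{i+1}.
\end{equation}
Write $M_\alpha=U_\alpha+F_\alpha+D_\alpha$, where the three terms map $V_i$ into $V_{i+1}$, $V_i$ and $V_{i-1}$, respectively.
Then $D_\alpha=U_\alpha^{\mathsf T}$ and $U_\alpha U_\beta=U_\beta U_\alpha$.
By \eqref{Phi}, the following identities hold on $V_i$:
\begin{equation}\label{sums}
	\sum_\alpha U_\alpha D_\alpha=c_i,\quad\sum_\alpha F_\alpha^2=a_i,\quad\sum_\alpha D_\alpha U_\alpha=b_i,\quad\sum_\alpha U_\alpha^2=\sum_\alpha D_\alpha^2=0.
\end{equation}
In particular, $a_i=0$ if and only if every $F_\alpha$ vanishes on $V_i$.

\begin{lem}\label{parity}
If $\tilde X=-\tilde X$, then the functions in $V_i$ have parity $(-1)^i$, and the scheme is $Q$-bipartite.
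\end{lem}

\begin{proof}
The antipodal map induces an isometry of $V$ which preserves each $V_0+\dots+V_i$, and hence each $V_i$.
It acts on $V_i$ as $(-1)^i$, as one sees from the terms of top degree.
Hence $V_1V_i\perp V_i$.
\end{proof}

We next use sums of the kind introduced by Dickie \cite{Dickie1995} and Suzuki \cite{Suzuki1998}.
Define
\begin{equation*}
	T(g,h,k,l)=\sum_{\alpha,\beta}\tr(E_gM_\alpha E_hM_\beta E_kM_\alpha E_lM_\beta).
\end{equation*}
This is invariant under cyclic shifts of the arguments, and it vanishes if two cyclically adjacent arguments differ by more than $1$.
Since $M_\alpha M_\beta=M_\beta M_\alpha$, \eqref{Phi} gives
\begin{equation}\label{T sum}
	\sum_hT(g,h,k,l)=m_l\,q_{1g}^l\,q_{1k}^l.
\end{equation}
For $1\leqslant i\leqslant d$, put
\begin{equation*}
	\tau_i=\frac{T(i-1,i,i-1,i)}{m_ic_i},\qquad\varepsilon_i=b_{i-1}-b_i+c_i-c_{i-1}-2\tau_i.
\end{equation*}

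\begin{lem}\label{upper}
We have $\varepsilon_i\geqslant0$.
If $a_{i-1}=0$, then $\varepsilon_i=a_i$.
\end{lem}

\begin{proof}
Let $j=i-1$ and $N=m_ic_i=m_jb_j$.
Three applications of \eqref{T sum} give
\begin{align*}
	T(j-1,j,i,j)&=Nc_j,\\
	T(j,j-1,j,i)+T(j,j,j,i)+T(j,i,j,i)&=Nc_i,\\
	T(j,j,i,j)+T(j,i,i,j)&=Na_j.
\end{align*}
By cyclic invariance, $T(j,i,i,j)=N(a_j-c_i+c_j+\tau_i)$.

Write $\|B\|^2=\tr(B^{\mathsf T}B)$.
By \eqref{sums},
\begin{equation*}
	\sum_{\alpha,\beta}\|F_\alpha U_\beta E_j\|^2=Na_i,\qquad\sum_{\alpha,\beta}\|U_\beta F_\alpha E_j\|^2=Na_j,
\end{equation*}
while $\sum_{\alpha,\beta}\tr\bigl((F_\alpha U_\beta E_j)^{\mathsf T}U_\beta F_\alpha E_j\bigr)=T(j,i,i,j)$.
Therefore
\begin{equation*}
	\sum_{\alpha,\beta}\|(F_\alpha U_\beta-U_\beta F_\alpha)E_j\|^2=N(a_i-a_j+2c_i-2c_j-2\tau_i)=N\varepsilon_i.
\end{equation*}
If $a_j=0$ then $F_\alpha E_j=0$, and the left-hand side equals $Na_i$.
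\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussions: harmonic polynomials}\label{sec: harmonic}

To bound $\tau_i$ from below, we identify $V_i$ with a space of polynomials.
This is the realization of $V_i$ by symmetric tensors used by Greaves and Zhu \cite{GZ2026}, written in polynomial form.
What we add is the use of the fact that the polynomials are harmonic.

Give $\mathbb{R}[z_1,\dots,z_m]$ the Fischer inner product.
Thus distinct monomials are orthogonal, $\|1\|=1$, and multiplication by $z_\alpha$ is adjoint to $\partial_\alpha=\partial/\partial z_\alpha$.
If $p$ is homogeneous of degree $i$, then
\begin{equation}\label{Euler}
	\sum_\alpha\|\partial_\alpha p\|^2=i\|p\|^2,\qquad\sum_\alpha\|z_\alpha p\|^2=(m+i)\|p\|^2.
\end{equation}
Let $\Delta=\sum_\alpha\partial_\alpha^2$.
If $q$ is harmonic and homogeneous of degree $i-1$, then $\Delta(|z|^2q)=2(m+2i-2)q$.
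Consequently, if $p$ is homogeneous of degree $i+1$ and $\Delta p$ is harmonic, then the orthogonal projection of $p$ onto the harmonic polynomials is $p_0=p-|z|^2\Delta p/(2(m+2i-2))$, and
\begin{equation}\label{projection}
	\|p_0\|^2=\|p\|^2-\frac{\|\Delta p\|^2}{2(m+2i-2)}.
\end{equation}

For $f\in V_i$, define a homogeneous polynomial of degree $i$ by
\begin{equation*}
	\hat f(z)=(i!\,c_1c_2\cdots c_i)^{-1/2}\,\langle f,(z\cdot\xi)^i\rangle.
\end{equation*}

\begin{lem}\label{hat}
The map $f\mapsto\hat f$ is an isometry of $V_i$ into the harmonic polynomials of degree $i$.
For $i\geqslant1$ we have $\partial_\alpha\hat f=\sqrt{i/c_i}\;\widehat{D_\alpha f}$.
\end{lem}

\begin{proof}
Since $(z\cdot\xi)^{i-1}\in V_0+\dots+V_{i-1}$,
\begin{equation*}
	\partial_\alpha\langle f,(z\cdot\xi)^i\rangle=i\langle M_\alpha f,(z\cdot\xi)^{i-1}\rangle=i\langle D_\alpha f,(z\cdot\xi)^{i-1}\rangle,
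\end{equation*}
which is the stated formula.
Then $\hat f$ is harmonic because $\sum_\alpha D_\alpha^2=0$.
The map is an isometry for $i=0$.
By induction, \eqref{sums} and \eqref{Euler}, we get $i\|\hat f\|^2=(i/c_i)\sum_\alpha\|D_\alpha f\|^2=i\|f\|^2$.
\end{proof}

\begin{lem}\label{lower}
For $1\leqslant i\leqslant d$,
\begin{equation*}
	\tau_i\geqslant\frac{2b_{i-1}}{m+2i-2}-\frac{c_i}{i}.
\end{equation*}
\end{lem}

\begin{proof}
Let $j=i-1$.
For a unit vector $g\in V_j$, put $p_\alpha=\widehat{U_\alpha g}$ and $p=\sum_\alpha z_\alpha p_\alpha$.
By Lemma \ref{hat} and \eqref{sums},
\begin{equation*}
	\Delta p=2\sum_\alpha\partial_\alpha p_\alpha=2b_j\sqrt{i/c_i}\;\hat g,
\end{equation*}
which is harmonic.
Using $\partial_\alpha z_\beta=\delta_{\alpha\beta}+z_\beta\partial_\alpha$, we also find
\begin{equation*}
	\|p\|^2=\sum_\alpha\|p_\alpha\|^2+\sum_{\alpha,\beta}\langle\partial_\beta p_\alpha,\partial_\alpha p_\beta\rangle
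	=b_j+\frac{i}{c_i}\sum_{\alpha,\beta}\langle g,D_\alpha U_\beta D_\alpha U_\beta g\rangle.
\end{equation*}
The average of the last sum over an orthonormal basis of $V_j$ is $T(j,i,j,i)/m_j=b_j\tau_i$.
Since \eqref{projection} is nonnegative, it follows that
\begin{equation*}
	b_j+\frac{ib_j\tau_i}{c_i}\geqslant\frac{2ib_j^2}{c_i(m+2i-2)}.
\end{equation*}
Multiplying by $c_i/(ib_j)$ gives the result.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{inequalities}}\label{sec: proof inequalities}

(i) Consider the following operators on $V_i$:
\begin{equation*}
	Y_{\alpha\beta}=D_\beta U_\alpha-\frac{b_i}{m}\delta_{\alpha\beta},\qquad Z_{\alpha\beta}=U_\alpha D_\beta-\frac{c_i}{m}\delta_{\alpha\beta}.
\end{equation*}
By \eqref{sums} and $U_\alpha U_\beta=U_\beta U_\alpha$,
\begin{gather*}
	\sum_{\alpha,\beta}\|Y_{\alpha\beta}\|^2=m_ib_i\Bigl(c_{i+1}-\frac{b_i}{m}\Bigr),\qquad
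	\sum_{\alpha,\beta}\|Z_{\alpha\beta}\|^2=m_ic_i\Bigl(b_{i-1}-\frac{c_i}{m}\Bigr),\\
	\sum_{\alpha,\beta}\tr(Y_{\alpha\beta}^{\mathsf T}Z_{\alpha\beta})=m_ib_ic_i\Bigl(1-\frac1m\Bigr).
\end{gather*}
Now (i) is the Cauchy--Schwarz inequality.

\medskip
(ii) Let $f\in V_i$ be a unit vector and let $p=z_\alpha\hat f$, so that $\Delta p=2\partial_\alpha\hat f$ is harmonic.
For $g\in V_{i+1}$, Lemma \ref{hat} gives
\begin{equation*}
	\langle p_0,\hat g\rangle=\langle\hat f,\partial_\alpha\hat g\rangle=\sqrt{(i+1)/c_{i+1}}\,\langle U_\alpha f,g\rangle.
\end{equation*}
Hence $\|p_0\|^2\geqslant(i+1)\|U_\alpha f\|^2/c_{i+1}$.
Summing over $\alpha$ and using \eqref{sums}, \eqref{Euler} and \eqref{projection}, we obtain
\begin{equation*}
	\frac{(i+1)b_i}{c_{i+1}}\leqslant m+i-\frac{2i}{m+2i-2}=\frac{(m+2i)(m+i-2)}{m+2i-2}.
\end{equation*}
Note that (ii) also holds for $i=0$, with equality.

\medskip
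(iii) We show by induction on $i$ that
\begin{equation}\label{claim}
	ib_i\leqslant(m+i-2)c_i,
\end{equation}
and that equality implies \eqref{design}.
The converse implication is clear.
For $i=0$, equality holds in \eqref{claim} and \eqref{design} is vacuous.
Let $1\leqslant i\leqslant d-1$ and $j=i-1$.

Suppose first that $m\geqslant4$.
Lemmas \ref{upper} and \ref{lower} give
\begin{equation*}
	b_i\leqslant b_i+\varepsilon_i\leqslant\frac{i+2}{i}\,c_i+\frac{m+2j-4}{m+2j}\,b_j-c_j.
\end{equation*}
By induction $c_j\geqslant jb_j/(m+j-2)$, so that
\begin{equation*}
	b_i\leqslant\frac{i+2}{i}\,c_i+\frac{(m-4)(m+2j-2)}{(m+2j)(m+j-2)}\,b_j\leqslant\frac{i+2}{i}\,c_i+\frac{m-4}{i}\,c_i,
\end{equation*}
where the last step is (ii) for the index $j$.
This is \eqref{claim}.
If equality holds, then $\varepsilon_i=0$ and equality holds in \eqref{claim} for $j$.
So \eqref{design} holds for $j$, and in particular $a_j=0$.
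Lemma \ref{upper} now gives $a_i=0$.
Thus $b_i+c_i=m$, whence $c_i=mi/(m+2i-2)$.

Suppose next that $m=3$.
Bannai and Zhao \cite{BZ2020} proved that a faithful embedding in $S^2$ of a symmetric association scheme, given by a primitive idempotent of rank $3$, is the vertex set of a regular polyhedron, a cuboctahedron or an icosidodecahedron.
The tetrahedron has $d=1$, and all the others are centrally symmetric.
So the scheme is $Q$-bipartite by Lemma \ref{parity}.
Then $\varepsilon_i=0$ by Lemma \ref{upper}, that is, $\tau_i=b_j-b_i$.
Lemma \ref{lower} and (ii) yield
\begin{equation*}
	b_i\leqslant\frac{c_i}{i}+\frac{m+2j-2}{m+2j}\,b_j\leqslant\frac{c_i}{i}+\frac{m+j-2}{i}\,c_i,
\end{equation*}
which is \eqref{claim}.
If equality holds, then $c_i=mi/(m+2j)$ and $b_j=m(m+j-2)/(m+2j-2)$.
Hence equality holds in \eqref{claim} for $j$ as well, and \eqref{design} follows by induction.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
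\section{Proof of Theorem \ref{main}}\label{sec: proof main}

Let $t$ be the least positive element of $\mathcal{J}$.
Since $\xi$ is injective, $t\geqslant2$.
Products of functions in $V_t$ are constant on the fibres, so
\begin{equation}\label{orthogonal}
	V_tV_t\perp V_h\qquad(0<h<t).
\end{equation}
In particular, $a_t=0$.
We distinguish three cases.

\subsection*{The case $3\leqslant t<d$}
Since $\xi_\alpha\xi_\beta-\delta_{\alpha\beta}\in V_1+V_2$, \eqref{orthogonal} shows that $E_tM_\alpha M_\beta E_t=\delta_{\alpha\beta}E_t$.
As $a_t=0$, this says that
\begin{equation*}
	D_\alpha U_\beta+U_\alpha D_\beta=\delta_{\alpha\beta}\quad\text{on }V_t.
\end{equation*}
Multiply on the left by $U_\alpha$, or by $D_\alpha$, and sum over $\alpha$.
By \eqref{sums} we obtain $c_{t+1}U_\beta=U_\beta$ and $b_{t-1}D_\beta=D_\beta$ on $V_t$, so $c_{t+1}=b_{t-1}=1$.
Since $b_t+c_t=m$, Theorem \ref{inequalities}\,(i) becomes $b_tc_t\geqslant(m-1)^2b_tc_t$.
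Hence this case does not occur.

\subsection*{The case $t=2<d$}
We first show that $a_1=0$.
This implication goes back to Dickie \cite{Dickie1995} and Suzuki \cite{Suzuki1998}, and we include a short proof.
For $\varphi,\psi,\eta,\zeta\in V_1$, let
\begin{equation*}
	\Psi(\varphi,\psi,\eta,\zeta)=E_3\bigl(\varphi\psi\,E_1(\eta\zeta)\bigr).
\end{equation*}
Since $a_2=0$, we have $E_2(\psi\,E_1(\eta\zeta))=E_2(\psi\eta\zeta)$, and so $\Psi(\varphi,\psi,\eta,\zeta)=E_3(\varphi\,E_2(\psi\eta\zeta))$.
Thus $\Psi$ is symmetric in its last three arguments as well as in its first two, and hence in all four.
By \eqref{Phi}, $\sum_\alpha\xi_\alpha\cdot F_\alpha\eta=a_1\eta$.
Therefore
\begin{align*}
	a_1E_3(\varphi\psi\eta)&=\sum_\alpha\Psi(\varphi,\psi,\xi_\alpha,F_\alpha\eta)\\
	&=\sum_\alpha\Psi(\xi_\alpha,F_\alpha\eta,\varphi,\psi)=a_1E_3\bigl(\eta\,E_1(\varphi\psi)\bigr)=0.
\end{align*}
The functions $E_3(\varphi\psi\eta)$ span $V_3\ne0$, so $a_1=0$.

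Now $c_2v_2^*(\theta)=\theta^2-m$.
If $x\ne y$ lie in one fibre, then $(E_2)_{xy}=(E_2)_{xx}$, so $\xi(x)\cdot\xi(y)=\pm m$ and hence $\xi(y)=-\xi(x)$.
Thus $r=2$ and $\tilde X=-\tilde X$.
By Lemma \ref{parity}, the scheme is $Q$-bipartite and $\mathcal{J}=\{0,2,4,\dots\}$.
The bound on $c_i$ is Theorem \ref{inequalities}\,(iii) with $b_i=m-c_i$, and it is trivial for $i=d$, where $c_d=m$.
So (i) holds.

\subsection*{The case $t=d$}
Here $\mathcal{J}=\{0,d\}$.
The next two paragraphs recover known facts \cite{MMW2007,DMM2013} in the form that we need.

Let $\Pi_1,\dots,\Pi_w$ be the operators of multiplication by the characteristic functions of the fibres, and put $\pi(B)=\sum_s\Pi_sB\Pi_s$.
These characteristic functions lie in $V_0+V_d$, so
\begin{equation}\label{averages}
	\text{each }f\in V_0+\dots+V_{d-1}\text{ has the same average on every fibre.}
\end{equation}
Hence $E_h\Pi_sE_i=\delta_{hi}E_i/w$ whenever $h+i<d$.
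It follows that the matrices $G_i=w\pi(E_i)$ $(0\leqslant i<d/2)$ are mutually orthogonal idempotents, of rank $wm_i$.
Moreover,
\begin{equation*}
	G_i=n(E_0+E_d)\circ E_i=E_i+\sum_{h\geqslant d-i}q_{di}^hE_h,\qquad q_{di}^{d-i}>0.
\end{equation*}
For $h<i$, the idempotent $E_{d-h}$ occurs in $G_h$ and so cannot occur in $G_i$.
We conclude that
\begin{equation}\label{pairing}
	w\pi(E_i)=E_i+E_{d-i},\qquad m_{d-i}=(w-1)m_i\qquad(0\leqslant i<d/2).
\end{equation}
If $d=2e$, then $E_e=I-\sum_{i<e}G_i$ commutes with every $\Pi_s$.

Let $\varphi\in V_d$ be a unit vector, and let $f\in V_i$ with $i<d/2$.
By \eqref{averages} and \eqref{pairing}, $\varphi f\in V_{d-i}$ and $\|\varphi f\|=\|f\|$.
In the decomposition
\begin{equation*}
	\xi_\alpha\varphi f=\varphi D_\alpha f+\varphi F_\alpha f+\varphi U_\alpha f,
\end{equation*}
the first two terms lie in $V_{d-i+1}$ and $V_{d-i}$.
The third lies in $V_{d-i-1}$ if $i+1\leqslant d/2$, and in $V_i+V_{d-i}$ if $d=2i+1$.
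Hence $U_\alpha(\varphi f)=\varphi D_\alpha f$, and also $F_\alpha(\varphi f)=\varphi F_\alpha f$ if $i+1\leqslant d/2$.
Taking norms and using \eqref{sums}, we get $b_{d-i}=c_i$ for $i<d/2$, and then $c_{d-i}=b_i$ for $i+1\leqslant d/2$.
So the scheme is $Q$-antipodal.

We now prove \eqref{bound}.
If $d=2e+1$, then $w-1=m_{e+1}/m_e=b_e/c_{e+1}$, and Theorem \ref{inequalities}\,(ii) gives
\begin{equation}\label{odd}
	w-2\leqslant\frac{(m-2)(m+2e-1)}{(e+1)(m+2e-2)}\leqslant\frac{2(m-2)}{2e+1}.
\end{equation}
The second inequality is equivalent to $m\geqslant3$.
It is strict unless $m=3$, and then its right-hand side is not an integer.
Thus \eqref{bound} is strict for odd $d$.
If $d=2e$, then
\begin{equation*}
	m_eb_e=m_{e+1}c_{e+1}=(w-1)m_{e-1}b_{e-1}=(w-1)m_ec_e.
\end{equation*}
So $w-1=b_e/c_e\leqslant(m+e-2)/e$ by Theorem \ref{inequalities}\,(iii), which is \eqref{bound}.

\subsection*{Equality in \eqref{bound}}
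The configurations in the statement clearly give equality.
Conversely, suppose that $d=2e$ and $m=2+e(w-2)$, so that $w\geqslant3$.
By Theorem \ref{inequalities}\,(iii), $\tilde X$ is a $(2e+1)$-design, and \eqref{design} holds with $i=e$.
This determines the multiplicities
\begin{equation*}
	m_i=\frac{m+2i-2}{i}\binom{m+i-3}{i-1}\qquad(1\leqslant i\leqslant e).
\end{equation*}
By \eqref{averages}, each fibre is a spherical $(2e-1)$-design.
By \eqref{pairing} and $w=(m+2e-2)/e$, its size is
\begin{equation*}
	r=\sum_{i<e}m_i+\frac{m_e}{w}=2\binom{m+e-2}{e-1}.
\end{equation*}
Thus each fibre is a \emph{tight} $(2e-1)$-design in the sense of \cite{DGS1977}.
Also, since $\pi(E_e)=E_e$, we have $v_e^*(\xi(x)\cdot\xi(y))=0$ whenever $x$ and $y$ lie in different fibres.

If $e=1$, the fibres are $m$ mutually orthogonal antipodal pairs, so $\tilde X$ is a cross-polytope.
If $e=2$, the fibres are tight $3$-designs, that is, regular cross-polytopes \cite{DGS1977}.
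The zeros of $v_2^*$ are $\pm\sqrt m$, so the corresponding $w=\frac m2+1$ bases are mutually unbiased.

Let $e\geqslant3$.
By the theorems of Bannai and Damerell \cite{BD1979,BD1980} (see also \cite{BB2009}), a tight $(2e-1)$-design in $S^{m-1}$ with $m\geqslant3$ can exist only if $e=3$, or $e=4$ and $m+4$ is three times a square, or $e=6$ and $m=24$.
The last two possibilities contradict $m\equiv2\pmod e$.

So $e=3$ and $m=3w-4$.
By \eqref{pairing} and the values of $m_2$ and $m_3$, the only primitive idempotent of rank $m$ is $E_1$.
The field automorphisms of $\mathbb{C}$ permute the primitive idempotents and preserve ranks, so $E_1$ has rational entries.
The zeros of $v_3^*$ are $0$ and $\pm m\sqrt{3/(m+2)}$, and the latter two are irrational because $3\nmid m+2$.
Hence $(E_1)_{xy}=0$ for all $x,y$ in different fibres.
This means that $\pi(E_1)=E_1$, contrary to \eqref{pairing}.
Theorem \ref{main} is proved.
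\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Everything is immediate from \eqref{bound}, except for $w\leqslant\frac m2+1$ when $d=3$.
In that case the first inequality in \eqref{odd} reads $w\leqslant\frac{m+3}{2}-\frac1m$, and $w$ is an integer.
\end{proof}

\end{document}
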